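\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chow}{Chow}
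\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fr}{Fr}

\title[The Image of the $p$-Curvature Hitchin Morphism]{On the Image of the $p$-Curvature Hitchin Morphism for Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-curvature of a flat bundle on a smooth projective variety $X$ in characteristic $p$ defines a point of the Hitchin base of the Frobenius twist $X'$. On a curve, every point arises in this way. We determine which points arise on a surface, in every rank and for every prime. Such a point is a cycle on $T^*X'$, and the condition is that the multiplicity of each component is an integer which kills a certain Brauer class. We also show that the Chen--Ng\^o conjecture for Higgs bundles of rank $n$ holds on all surfaces in characteristic $p$ if and only if $n<p$. As an application, for a fixed complex surface and a fixed rank, every spectral datum is a $p$-curvature once $p$ is large, while this fails in rank $p^2$ for every compact ball quotient.
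\end{abstract}

\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[1]{MSC2020 Class: 14D20, 14G17, 14F10, 14F22, 14J60}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth projective variety over $k$, and let $F:X\to X'$ be the relative Frobenius morphism. A \emph{flat bundle} on $X$ is a vector bundle with an integrable connection. In rank $n$, the characteristic polynomial of its $p$-curvature is a point of the Hitchin base
\[
\sB^n_{X'}=\bigoplus_{i=1}^n H^0(X',S^i\Omega^1_{X'}).
\]
For curves, the resulting \emph{$p$-curvature Hitchin morphism} was studied by Laszlo--Pauly \cite{LP} and used by Bezrukavnikov--Braverman \cite{BB} in the geometric Langlands correspondence. Groechenig \cite{Gr} proved that the stacks of flat bundles on $X$ and of Higgs bundles on $X'$ are isomorphic \'etale locally over the Hitchin base, and Chen--Zhu \cite{CZ} treated reductive groups. In particular, the morphism is surjective for curves.

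In higher dimension, Ogus--Vologodsky \cite{OV} described flat bundles with sufficiently nilpotent $p$-curvature on varieties that lift modulo $p^2$. Langer \cite{La} proved properness of the Hitchin morphism on the semistable locus, and Esnault--Groechenig \cite{EG} described its fibers by modules over an Azumaya algebra; see also \cite{AP}. These results leave open which fibers are nonempty.

For Higgs bundles in characteristic zero, the corresponding question has received much attention. Chen and Ng\^o \cite{CN} attached to a Higgs bundle a section of the relative symmetric power $\Chow^n(T^*X/X)\to X$, called a \emph{spectral datum}, and conjectured that all sections occur. On surfaces, they proved this for generically multiplicity free data, and Song--Sun \cite{SS} proved it for all data. He--Liu \cite{HL} proved it in rank two, and He--Liu--Zhang \cite{HLZ} found counterexamples in dimension at least nine. Write $\sA^n_X$ for the set of spectral data. Both Hitchin morphisms in characteristic $p$ factor through spectral data (see \S 2):
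\begin{center}
\begin{tikzcd}
\sM^n_{\dR}(X) \arrow[r,"sd_{\dR}"] \arrow[rd] & \sA^n_{X'} \arrow[d] & \sM^n_{\Dol}(X') \arrow[l,"sd_{\Dol}"'] \arrow[ld]\\
& \sB^n_{X'}. &
\end{tikzcd}
\end{center}
Here $\sM^n_{\dR}$ and $\sM^n_{\Dol}$ consist of all flat bundles and all Higgs bundles of rank $n$. As in the Chen--Ng\^o conjecture, we impose no condition on stability or on Chern classes.

\begin{prob}
Determine the image of $sd_{\dR}$. Is it all of $\sA^n_{X'}$, or at least equal to the image of $sd_{\Dol}$?
\end{prob}

In rank one, the answer is the classical obstruction in the Brauer group (see \cite[\S 4]{OV}). We solve the problem for surfaces in all ranks. A spectral datum $a$ on $X'$ is determined by a cycle
\[
\cyc(a)=\sum_i m_i[Z_i],\qquad m_i\in\mathbb{Z}[1/p]_{>0},
\]
where the $Z_i\subset T^*X'$ are distinct integral subschemes, finite and surjective over $X'$. Crystalline differential operators form an Azumaya algebra on $T^*X'$, and we denote its class at the generic point of $Z_i$ by $\beta(Z_i)\in\Br(k(Z_i))$.

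\begin{thm}[Theorem \ref{main}]
Let $X$ be a smooth projective surface, and let $a\in\sA^n_{X'}$ have cycle $\sum_i m_i[Z_i]$.
\begin{enumerate}
\item The datum $a$ comes from a Higgs bundle on $X'$ if and only if every $m_i$ is an integer.
\item The datum $a$ comes from a flat bundle on $X$ if and only if every $m_i$ is an integer and $p$ divides $m_i$ whenever $\beta(Z_i)\neq0$.
\end{enumerate}
\end{thm}

Neither condition is automatic. Fractional multiplicities occur on a product of two curves of genus two in every rank $n\geq p$. It follows that the theorem of Song--Sun extends to characteristic $p$ precisely in the ranks $n<p$ (Corollary \ref{cn}). The Brauer condition is largely governed by the Cartier operator $C$. Each $Z_i$ carries a tautological $1$-form $\lambda_i$, and we call it \emph{indefinitely closed} if $\lambda_i,C\lambda_i,C^2\lambda_i,\dots$ are all closed. The group $k^*$ acts on spectral data by scaling the cotangent bundle.

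\begin{thm}[Theorem \ref{scaling}]
Suppose that all $m_i$ are integers. If $\lambda_i$ is indefinitely closed for every $i$ with $p\nmid m_i$, then $t\cdot a$ comes from a flat bundle for every $t\in k^*$. Otherwise, it does so for only finitely many $t$.
\end{thm}

We apply this to surfaces coming from characteristic zero.

\begin{thm}[Theorems \ref{largep} and \ref{ball}]
Let $X_0$ be a smooth complex projective surface, and let $X$ range over its reductions in a fixed, sufficiently small model.
\begin{enumerate}
\item For fixed $n$ and all large $p$, the map $sd_{\dR}:\sM^n_{\dR}(X)\to\sA^n_{X'}$ is surjective.
\item If $X_0$ is a ball quotient, then for all large $p$ and all $n\geq p^2$, the image of $sd_{\dR}$ is strictly smaller than that of $sd_{\Dol}$.
\end{enumerate}
\end{thm}

The surfaces in (2) lift to the Witt ring $W(k)$. Thus Groechenig's comparison of the two full moduli stacks does not extend to liftable surfaces.

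We now outline the argument. In \S 3, we decompose a spectral datum into prime components. Treating the components separately and then taking a direct sum is the method of Song--Sun \cite{SS}; we use it in the form, with cycles and reflexive hulls, given by He--Liu--Mok \cite{HLM}. The denominators come from the imperfection of $k(X)$, a phenomenon studied for zero-cycles by Rydh \cite{Ry}. In \S 4, we show in any dimension that the possible multiplicities of a component $Z$ in the $p$-curvature of a reflexive sheaf are the multiples of the index of $\beta(Z)$. On a surface, reflexive sheaves are locally free, and the index is $1$ or $p$ by the period--index theorem of de Jong and de Jong--Starr \cite{dJ,dJS}. In \S 5, we compute $\beta(Z)$ from the tautological form. The relation between these two objects is due to \cite{BB,OV}, and it also underlies the work of Kontsevich \cite{Ko} and Bitoun \cite{Bi} on $p$-supports of holonomic modules. Reductions of complex surfaces are treated in \S 6.

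We leave two questions open.
\begin{enumerate}
\item Is $sd_{\dR}$ surjective when $X$ lifts to $W_2(k)$ and $n<p$? For $n=1$ and $p>2$, this follows from \cite{DI} and Theorem \ref{scaling}.
\item Is the image of $sd_{\dR}$ in $\sB^n_{X'}$ always constructible?
\end{enumerate}

\section{Flat Bundles, Hitchin Base and Spectral Data}

In this section, $X$ is a smooth variety of dimension $d$ over $k$. We are concerned only with $k$-points, so $\sM^n_{\dR}$, $\sM^n_{\Dol}$, $\sA^n$ and $\sB^n$ are regarded as sets.

\subsection*{Spectral data}
Let $T^*X=\Spec_X\Sym T_X$, and let $\Chow^n(T^*X/X)$ be the quotient of the $n$-fold fiber product of $T^*X$ over $X$ by the symmetric group $\mathfrak{S}_n$. Its geometric points over $x$ are the effective zero-cycles of degree $n$ on $T^*_xX$. The set of its sections over $X$ is $\sA^n_X$.

We write an element of $\sB^n_X$ as a monic polynomial
\[
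\chi=T^n+c_1T^{n-1}+\dots+c_n,\qquad c_i\in H^0(X,S^i\Omega^1_X).
\]
The rule $(\alpha_1,\dots,\alpha_n)\mapsto\prod_j(T-\alpha_j)$ is symmetric, so it gives a map $\sA^n_X\to\sB^n_X$, $a\mapsto\chi_a$.

Since $\Sym T_X$ is locally free, its symmetric tensors agree with its divided powers. By \cite{Ro}, a spectral datum is therefore the same as a multiplicative polynomial law $\Sym T_X\to\cO_X$, homogeneous of degree $n$. A Higgs bundle $(E,\theta)$ of rank $n$ is a vector bundle with an action of $\Sym T_X$, and $sd_{\Dol}(E,\theta)$ is the law $f\mapsto\det f(\theta)$, as in \cite{CN}. Its value at a geometric point is the cycle of joint eigenvalues of $\theta$.

\subsection*{Differential operators}
Let $D_X$ be the sheaf of crystalline differential operators. A left $D_X$-module is an $\cO_X$-module with an integrable connection. We use the following two facts.

\begin{thm}[\S 2.2 in \cite{BMR}]\label{azumaya}
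The map $\partial\mapsto\partial^p-\partial^{[p]}$ identifies $\Sym T_{X'}$ with the center of $F_*D_X$. The corresponding sheaf of algebras $\sD_X$ on $T^*X'$ is an Azumaya algebra of rank $p^{2d}$.
\end{thm}

\begin{prop}[\S 3 in \cite{BB}]\label{functorial}
Let $f:Y\to X$ be a morphism of smooth varieties, and consider the natural maps
\[
T^*Y'\xleftarrow{\ df'\ }Y'\times_{X'}T^*X'\xrightarrow{\ \mathrm{pr}\ }T^*X'.
\]
Then the Azumaya algebras $(df')^*\sD_Y$ and $\mathrm{pr}^*\sD_X$ are Morita equivalent.
\end{prop}

For an integral closed subscheme $Z\subset T^*X'$, let $\beta(Z)\in\Br(k(Z))$ be the class of $\sD_X\otimes k(Z)$, and let $\ind(Z)$ be its index. In \'etale coordinates $x_1,\dots,x_d$, the algebra $\sD_X$ is the tensor product of the $d$ Azumaya algebras of degree $p$ generated over the center by the pairs $x_j,\partial/\partial x_j$. Hence
\begin{equation}\label{period}
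p\,\beta(Z)=0.
\end{equation}

\subsection*{The $p$-curvature}
Let $(E,\nabla)$ be a flat bundle of rank $n$. Its $p$-curvature $\psi$ is the action of the center $\Sym T_{X'}$ on $E$. Local sections $f_1,\dots,f_r$ of the center act by horizontal $\cO_X$-linear endomorphisms $f_j(\psi)$. The coefficients of the polynomial
\[
\det\big(t_1f_1(\psi)+\dots+t_rf_r(\psi)\big)\in\cO_X[t_1,\dots,t_r]
\]
are then horizontal endomorphisms of $\det E$, so they lie in $\cO_{X'}$. Thus $f\mapsto\det f(\psi)$ is a multiplicative polynomial law $\Sym T_{X'}\to\cO_{X'}$. This is the datum $sd_{\dR}(E,\nabla)\in\sA^n_{X'}$, and its image in $\sB^n_{X'}$ is the characteristic polynomial of $\psi$.

\section{Decomposition of spectral data in characteristic $p$}

In \S 3.1, we attach a cycle to every spectral datum. In \S 3.2, we show that its multiplicities need not be integers.

\subsection{Spectral cycles}
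Let $X$ be a smooth variety with function field $K$, and fix an algebraic closure $\Kbar$. Let $V$ be the generic fiber of $T^*X\to X$, an affine space over $K$. A \emph{prime spectral cover} is an integral closed subscheme $Z\subset T^*X$ which is finite and surjective over $X$. Its generic point $z$ is a closed point of $V$, and we put $\deg Z=[k(Z):K]$. If $q(Z)$ is the inseparable degree of $k(Z)/K$, then the base change of $z$ to $\Kbar$ is the zero-cycle
\[
[Z]_{\Kbar}=q(Z)\sum_{\alpha\in V(\Kbar),\ \alpha\mapsto z}[\alpha].
\]
We call $\chi\in\sB^n_X$ \emph{split} if $\chi=\prod_{j=1}^n(T-\alpha_j)$ with $\alpha_j\in V(\Kbar)$. By unique factorization, $\chi$ determines the $\alpha_j$ up to order.

\begin{prop}\label{decomp}
Let $\chi=\prod_j(T-\alpha_j)\in\sB^n_X$ be split. There is a unique finite sum $\cyc(\chi)=\sum_i m_i[Z_i]$ of distinct prime spectral covers, with positive rational coefficients, such that
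\[
\sum_j[\alpha_j]=\sum_i m_i[Z_i]_{\Kbar}.
\]
The numbers $m_i\,q(Z_i)$ are integers. If $n<p$, then $q(Z_i)=1$ for all $i$.
\end{prop}

\begin{proof}
The cycle $\sum_j[\alpha_j]$ is invariant under $\mathrm{Aut}(\Kbar/K)$, and this group acts transitively on the points of $V(\Kbar)$ above a given closed point of $V$. Let $z_i$ be the closed points below the $\alpha_j$, and let $Z_i$ be their reduced closures in $T^*X$. All points above $z_i$ occur with the same multiplicity, and $m_i$ must be this multiplicity divided by $q(Z_i)$.

Let $U\subset X$ be an affine open subset with a frame $\xi_1,\dots,\xi_d$ of $T_X$. The coordinate ring of $Z_i$ over $U$ is the subring of $k(z_i)$ generated over $\cO(U)$ by the elements $\xi_l(z_i)$. Each of these is a root of the monic polynomial
\[
\prod_j\big(T-\xi_l(\alpha_j)\big)=T^n+c_1(\xi_l)T^{n-1}+\dots+c_n(\xi_l)\in\cO(U)[T].
\]
So $Z_i\to X$ is finite and dominant, hence surjective. If $n<p$, each $\xi_l(z_i)$ has degree less than $p$ over $K$, and $k(z_i)/K$ is separable.
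\end{proof}

The same proof works in characteristic zero, where all $q(Z_i)$ equal $1$.

For $a\in\sA^n_X$, the polynomial $\chi_a$ is split, and we put $\cyc(a)=\cyc(\chi_a)$. We say that $a$ is \emph{integral} if its cycle has integer coefficients.

\begin{lem}\label{determined}
A spectral datum is determined by its cycle. In particular, $\sA^n_X\to\sB^n_X$ is injective.
\end{lem}

\begin{proof}
The cycle determines the restriction of $a$ to $\Spec\Kbar$, and hence to $\Spec K$. Since $X$ is integral and $\Chow^n(T^*X/X)$ is separated, it determines $a$.
\end{proof}

\begin{lem}\label{length}
Let $M$ be a module of finite length over the coordinate ring of $V$. The cycle of joint eigenvalues of $M\otimes_K\Kbar$ is the base change of $\sum_z\mathrm{length}_z(M)\,[z]$.
\end{lem}

\begin{proof}
Both cycles are additive in exact sequences, and they agree for $M=k(z)$.
\end{proof}

\subsection{Fractional multiplicities}
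Let $\Fr$ denote the absolute Frobenius morphism.

\begin{prop}\label{fractional}
Let $X=C_1\times C_2$, where $C_1$ and $C_2$ are smooth projective curves of genus at least two. For every $n\geq p$, some $a\in\sA^n_X$ has a component of multiplicity $1/p$.
\end{prop}

\begin{proof}
On a curve of genus $g\geq2$, the $p$-th power of the canonical bundle has $(2p-1)(g-1)>g$ independent sections, while the $p$-th powers of regular $1$-forms make up a subspace of dimension $g$. Choose on each $C_j$ a section $u_j\,(dx_j)^{\otimes p}$ outside this subspace. Then $u_j$ is not a $p$-th power in $k(C_j)$, so $du_1\wedge du_2\neq0$ on $X$. Therefore
\[
[K(u_1^{1/p},u_2^{1/p}):K]=p^2.
\]

Together, the two sections form a section of $\Fr^*\Omega^1_X$, that is, an algebra homomorphism $\Fr^*\Sym T_X\to\cO_X$. Compose it with $f\mapsto\Fr^*f$. The result is a multiplicative polynomial law of degree $p$. In the frame $\xi_j=\partial/\partial x_j$, it is given by
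\[
f=\sum c_{ij}\,\xi_1^i\xi_2^j\ \longmapsto\ \sum c_{ij}^p\,u_1^iu_2^j=f(\alpha)^p,\qquad \alpha=(u_1^{1/p},u_2^{1/p}).
\]
Multiplying this law by $f\mapsto f(0)^{n-p}$, we obtain a datum $a\in\sA^n_X$ whose value over $\Kbar$ is $p[\alpha]+(n-p)[0]$. The prime spectral cover $Z$ below $\alpha$ satisfies $[Z]_{\Kbar}=p^2[\alpha]$, so its multiplicity is $1/p$.
\end{proof}

\begin{rem}
In characteristic zero, a datum generically concentrated at one point is $n$ times a $1$-form; this is a special case of the decomposition theorem in \cite[\S 3]{SS}. The datum above, with $n=p$, shows that this fails in characteristic $p$.
\end{rem}

\section{The image of the Hitchin morphism for flat bundles on surfaces}

We first find the possible multiplicities of a single component, in any dimension, and then prove the main theorem.

Let $K'=k(X')\subset K$, and let $V'$ be the generic fiber of $T^*X'\to X'$. The extension $K/K'$ is purely inseparable of degree $p^d$, so $\Kbar$ is also an algebraic closure of $K'$. Let $(E,\nabla)$ be a coherent sheaf with an integrable connection, and let $E_K$ be its generic fiber. We say that $(E,\nabla)$ \emph{has cycle} $\sum m_i[Z_i]$ if the joint eigenvalues of $\psi$ on $E_K\otimes_K\Kbar$ form the cycle $\sum m_i[Z_i]_{\Kbar}$ on $V'$. For a flat bundle, this is the cycle of $sd_{\dR}(E,\nabla)$.

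\begin{lem}\label{necessary}
Let $(E,\nabla)$ be a coherent sheaf with an integrable connection on a smooth variety $X$. Then each composition factor of the $D_X$-module $E_K$ is the simple module of $\sD_X\otimes k(Z)$ for a prime spectral cover $Z$ of $X'$. If $\ell_Z$ is the number of factors belonging to $Z$, then $(E,\nabla)$ has cycle
\[
\sum_Z\ell_Z\ind(Z)\,[Z].
\]
\end{lem}

\begin{proof}
The sheaf $F_*E$ is coherent over $\cO_{X'}$, so it defines a $\sD_X$-module whose support is finite over $X'$. A composition factor $M$ of $E_K$ is finite dimensional over $K'$, and the center acts on it through a field. This is the residue field of a closed point of $V'$, whose closure $Z$ is a prime spectral cover. Thus $M$ is the simple module of $\sD_X\otimes k(Z)$.

Put $e=\ind(Z)$. By Theorem \ref{azumaya}, the algebra $\sD_X\otimes k(Z)$ is a matrix algebra of size $p^d/e$ over a division algebra of dimension $e^2$. Hence $\dim_{k(Z)}M=p^de$. By Lemma \ref{length}, the joint eigenvalues on $M\otimes_{K'}\Kbar$ form the cycle $p^de\,[Z]_{\Kbar}$.

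On the other hand, $K\otimes_{K'}\Kbar$ is a local Artin ring of length $p^d$ with residue field $\Kbar$. A composition series of this ring gives a $\psi$-stable filtration of
\[
M\otimes_{K'}\Kbar=M\otimes_K(K\otimes_{K'}\Kbar)
\]
with $p^d$ quotients, each isomorphic to $M\otimes_K\Kbar$. So the eigenvalues on $M\otimes_K\Kbar$ form the cycle $e\,[Z]_{\Kbar}$. Summing over the composition factors gives the result.
\end{proof}

\begin{prop}\label{existence}
Let $X$ be a smooth variety, and let $Z$ be a prime spectral cover of $X'$. There is a reflexive sheaf on $X$ with an integrable connection which has cycle $\ind(Z)\,[Z]$.
\end{prop}

\begin{proof}
Let $M$ be the simple module of $\sD_X\otimes k(Z)$, regarded as a constant sheaf on $Z$. Choose $0\neq v\in M$, and let $\mathcal{E}\subset M$ be the image of
\[
\sD_X|_Z\longrightarrow M,\qquad P\longmapsto Pv.
\]
This is a coherent sheaf on $Z$ with an action of $\sD_X$. Its generic fiber is $M$, because $M$ is simple. Since $Z$ is finite over $X'$, the direct image of $\mathcal{E}$ on $X'$ is an $\cO_{X'}$-coherent $F_*D_X$-module. It is therefore $F_*E_0$ for an $\cO_X$-coherent $D_X$-module $E_0$ with generic fiber $M$.

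An integrable connection on a coherent sheaf induces one on its dual. So the reflexive sheaf $E=E_0^{\vee\vee}$ has an integrable connection, and $E_K=M$. Lemma \ref{necessary} gives its cycle.
\end{proof}

For surfaces, the index is known. The following theorem is due to de Jong \cite{dJ} for classes of order prime to the characteristic. We need the general case; see also \cite{Li}.

\begin{thm}[de Jong--Starr \cite{dJS}]\label{periodindex}
Let $L$ be the function field of a surface over an algebraically closed field of any characteristic. The index of every class in $\Br(L)$ is equal to its order.
\end{thm}

\begin{thm}\label{main}
Let $X$ be a smooth projective surface, and let $a\in\sA^n_{X'}$ have cycle $\sum_i m_i[Z_i]$.
\begin{enumerate}
\item The datum $a$ lies in the image of $sd_{\Dol}$ if and only if it is integral.
\item The datum $a$ lies in the image of $sd_{\dR}$ if and only if it is integral and $p\mid m_i$ for every $i$ with $\beta(Z_i)\neq0$.
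\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{length}, the multiplicities of the datum of a Higgs bundle are lengths of modules, hence integers. Conversely, let $\pi_i:Z_i\to X'$ be the projection. The action of $\Sym T_{X'}$ on $\pi_{i*}\cO_{Z_i}$ extends to the double dual $G_i$. This sheaf is locally free, since it is reflexive on a smooth surface. By Lemma \ref{length}, the Higgs bundle $G_i$ has cycle $[Z_i]$. If $a$ is integral, then $\bigoplus_iG_i^{\oplus m_i}$ has the same cycle as $a$, so its datum is $a$ by Lemma \ref{determined}.

(2) By \eqref{period} and Theorem \ref{periodindex}, we have $\ind(Z_i)=1$ if $\beta(Z_i)=0$, and $\ind(Z_i)=p$ otherwise. The stated condition thus says that each $m_i$ is an integer multiple of $\ind(Z_i)$. It is necessary by Lemma \ref{necessary}.

Suppose that it holds. Let $(E_i,\nabla_i)$ be the sheaf attached to $Z_i$ by Proposition \ref{existence}. It is reflexive, hence a flat bundle. The flat bundle
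\[
(E,\nabla)=\bigoplus_i(E_i,\nabla_i)^{\oplus\, m_i/\ind(Z_i)}
\]
has cycle $\sum m_i[Z_i]$, and so has rank $n$. By Lemma \ref{determined}, $sd_{\dR}(E,\nabla)=a$.
\end{proof}

In particular, the image of $sd_{\dR}$ is contained in that of $sd_{\Dol}$, and $p$ times the cycle of any Higgs bundle is the cycle of a flat bundle.

\begin{cor}\label{cn}
The map $sd_{\Dol}$ in rank $n$ is surjective for all smooth projective surfaces over $k$ if and only if $n<p$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main}(1) with Propositions \ref{decomp} and \ref{fractional}.
\end{proof}

\section{The Brauer class and the Cartier operator}

The aim of this section is to make the condition $\beta(Z)=0$ concrete. We reduce it to a question about line bundles, and then study that question by semilinear algebra.

Let $X$ be a smooth projective surface, and let $Z$ be a prime spectral cover of $X'$. Since $k$ is perfect, a projective resolution of $Z$ has the form $Y'\to Z$ for a smooth projective surface $Y$. The composite $Y'\to X'$ is the twist of a morphism $f:Y\to X$. The \emph{tautological form} $\lambda_Z\in H^0(Y',\Omega^1_{Y'})$ is the pullback of the Liouville form of $T^*X'$.

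\begin{lem}\label{linebundle}
We have $\beta(Z)=0$ if and only if $\lambda_Z$ is the $p$-curvature of a flat line bundle on $Y$.
\end{lem}

\begin{proof}
The map $Y'\to Z\subset T^*X'$ gives a section $\tau$ of $Y'\times_{X'}T^*X'\to Y'$, and $df'\circ\tau=\lambda_Z$. Pull back Proposition \ref{functorial} along $\tau$. Under the identification $k(Z)=k(Y')$, we find $\beta(Z)=\beta(\Lambda)$, where $\Lambda\subset T^*Y'$ is the graph of $\lambda_Z$. Now apply Theorem \ref{main}(2) on $Y$ to the rank one datum with cycle $[\Lambda]$.
\end{proof}

Let $C$ be the Cartier operator on closed $1$-forms of $Y$. It is additive, preserves regular forms, and satisfies $C(t^p\omega)=tC\omega$. Define a decreasing sequence of $k$-vector spaces by
\[
N_0=H^0(Y,\Omega^1_Y),\qquad N_{i+1}=\{\omega\in N_0 \mid d\omega=0,\ C\omega\in N_i\}.
\]
It stabilizes at the space $N_\infty$ of \emph{indefinitely closed} forms. Whether a regular form is indefinitely closed can be checked at the generic point, so this property of $\lambda_Z$ does not depend on the resolution.

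\begin{lem}\label{semilinear}
For $\mu\in N_0$, the set $\{t\in k\mid t\mu\in(1-C)N_1\}$ is all of $k$ if $\mu\in N_\infty$, and is finite otherwise.
\end{lem}

\begin{proof}
The operator $C$ preserves $N_\infty$. This space is the direct sum of a subspace on which $C$ is nilpotent and a subspace with a basis fixed by $C$. The map $1-C$ is bijective on the first. It is surjective on the second, because $t\mapsto t-t^{1/p}$ is surjective on $k$. This proves the first assertion.

Put $\overline N_i=N_i/N_\infty$. By definition, $C:\overline N_1\to\overline N_0$ is injective, and $C^{-1}(\overline N_i)=\overline N_{i+1}$. Choose a complement $Q$ to the subspace $\im C\subset\overline N_0$ such that
\[
\overline N_i=(\overline N_i\cap\im C)\oplus(\overline N_i\cap Q)\quad\text{for all } i.
\]
Define $\Phi:\overline N_0\to\overline N_1$ to be $C^{-1}$ on $\im C$ and zero on $Q$. Then $\Phi C=1$ and $\Phi(t\omega)=t^p\Phi\omega$. Moreover $\Phi\overline N_i\subset\overline N_{i+1}$, so $\Phi$ is nilpotent.

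Suppose that $t\mu=\omega-C\omega$ in $\overline N_0$, with $\omega\in\overline N_1$. Applying $\Phi$ gives $(1-\Phi)\omega=-\Phi(t\mu)$, so that $\omega=-\sum_{i\geq1}t^{p^i}\Phi^i\mu$. Substituting back, we obtain
\[
\sum_{i\geq0}t^{p^i}\big(\Phi^i\mu-C\Phi^{i+1}\mu\big)=0.
\]
If this polynomial equation holds for infinitely many $t$, then $\Phi^i\mu=C\Phi^{i+1}\mu$ for all $i\geq0$. Since $\Phi$ is nilpotent, descending induction gives $\mu=0$ in $\overline N_0$.
\end{proof}

\begin{prop}\label{rankone}
Let $Y$ be a smooth projective surface and $\lambda\in H^0(Y',\Omega^1_{Y'})$. The set of $t\in k$ such that $t\lambda$ is the $p$-curvature of a flat line bundle on $Y$ is all of $k$ if $\lambda$ is indefinitely closed, and is finite otherwise.
\end{prop}

\begin{proof}
The projection $\sigma:Y'\to Y$ is an isomorphism of schemes. Pullback by $\sigma$ is a bijection on regular $1$-forms which commutes with $d$ and $C$, and $\sigma^*(t\omega)=t^p\sigma^*\omega$. For a closed form $\omega$, the $p$-curvature of $(\cO_Y,d+\omega)$ is $\sigma^*(\omega-C\omega)$; see \cite[\S 7.1]{Ka}.

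Let $G$ be the group of $p$-curvatures of flat line bundles on $Y$. It contains the subgroup $G^0=\sigma^*(1-C)N_1$. Two integrable connections on a line bundle differ by an element of $N_1$. Hence the $p$-curvature induces a surjective homomorphism $P\to G/G^0$, where $P\subset\Pic(Y)$ is the group of line bundles admitting an integrable connection. This homomorphism kills $p\Pic(Y)$, since a $p$-th power carries a connection with zero $p$-curvature. The group $\Pic(Y)/p\Pic(Y)$ is finite, because $\Pic^0(Y)(k)$ is divisible and the N\'eron--Severi group is finitely generated. So $G/G^0$ is finite.

It follows that $\{t\mid t\lambda\in G^0\}$ is a subgroup of finite index in $\{t\mid t\lambda\in G\}$. Write $\lambda=\sigma^*\mu$ and apply Lemma \ref{semilinear} to $\mu$.
\end{proof}

\begin{thm}\label{scaling}
Let $X$ be a smooth projective surface, and let $a\in\sA^n_{X'}$ be integral, with cycle $\sum m_i[Z_i]$. If $\lambda_{Z_i}$ is indefinitely closed for all $i$ with $p\nmid m_i$, then $t\cdot a$ lies in the image of $sd_{\dR}$ for every $t\in k^*$. Otherwise, it lies in the image for only finitely many $t\in k^*$.
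\end{thm}

\begin{proof}
The cycle of $t\cdot a$ is $\sum m_i[tZ_i]$. A resolution of $Z_i$ is also a resolution of $tZ_i$, with tautological form $t\lambda_{Z_i}$. The result follows from Theorem \ref{main}(2), Lemma \ref{linebundle} and Proposition \ref{rankone}.
\end{proof}

\begin{cor}\label{equal}
The maps $sd_{\dR}$ and $sd_{\Dol}$ have the same image in $\sA^n_{X'}$ if and only if $\lambda_Z$ is indefinitely closed for every prime spectral cover $Z$ of degree at most $n$.
\end{cor}

\begin{proof}
The components of an integral datum of rank $n$ have degree at most $n$, so the condition is sufficient. Suppose that it fails for $Z$. Then $Z$ is not the zero section $Z_0$. By the construction in Theorem \ref{main}(1), the cycle $[Z]+(n-\deg Z)[Z_0]$ belongs to the datum $a$ of a Higgs bundle. Every $t\cdot a$ lies in the image of $sd_{\Dol}$, but for all but finitely many $t$ it does not lie in the image of $sd_{\dR}$.
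\end{proof}

\begin{exmp}
Mumford \cite{Mu} showed that any rational $1$-form on a smooth projective surface in characteristic $p$ becomes regular on some smooth projective surface which is generically finite and separable over it. Apply this to the closed form $\omega=x^py^{p-1}dy$ on $\mathbb{P}^2$, and call the resulting surface $X$. The form $C\omega=x\,dy$ is not closed on $X$. By Corollary \ref{equal}, the two images differ on $X$ in every rank $n\geq1$.

The graphs of the forms $t\,\sigma^*\omega$ are Lagrangian, yet only finitely many of them are $p$-curvatures. The graph of $\sigma^*(\omega-C\omega)$ is not Lagrangian, yet it is the $p$-curvature of $d+\omega$. So for a given prime, being Lagrangian is neither necessary nor sufficient.
\end{exmp}

\section{Reductions of complex surfaces}

Let $X_0$ be a smooth complex projective surface. A \emph{model} of $X_0$ is a smooth projective scheme $\cX$ over a finitely generated subring $R\subset\mathbb{C}$, with geometrically connected fibers and $\cX_{\mathbb{C}}\cong X_0$. A \emph{reduction} is a geometric fiber $X=\cX_k$ of positive characteristic. The Frobenius twist of a reduction is again a reduction. We show that the obstructions disappear when $p$ is large compared with the rank, and that the restriction on the rank is needed.

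\begin{thm}\label{largep}
Fix a model $\cX$ and an integer $n\geq1$. There is an integer $N$ such that $sd_{\dR}:\sM^n_{\dR}(X)\to\sA^n_{X'}$ is surjective for every reduction $X$ of characteristic $p>N$.
\end{thm}

\begin{proof}
By \cite[7.7.6]{EGA}, the Hitchin bases of the fibers of $\cX$ are the fibers of an $R$-scheme $B$ of finite type, which carries a universal polynomial $\chi$. Call a geometric point $s$ of $B$ \emph{good} if either $\chi_s$ is not split, or $\cyc(\chi_s)$ has integer coefficients and each of its components has a projective resolution on which all regular $1$-forms are closed. In positive characteristic, all regular $1$-forms on such a resolution are indefinitely closed. By Theorem \ref{scaling}, it suffices to prove that all geometric points of large characteristic are good.

By noetherian induction, it is enough to prove this over a nonempty open subset of each integral closed subscheme $S\subset B$. If the function field of $S$ has positive characteristic, then $S$ involves a single prime, which we exclude. So let the geometric generic point $\eta$ of $S$ have characteristic zero.

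The morphism $(\alpha_j)\mapsto\prod_j(T-\alpha_j)$ is finite. Hence the points of $\cX_S$ at which $\chi$ is not geometrically a product of linear factors form an open subset. If $\chi_\eta$ is not split, this subset is nonempty. Its image in $S$ is then a nonempty open subset over which no $\chi_s$ is split.

Suppose that $\chi_\eta$ is split, with cycle $\sum m_i[Z_i]$. The $m_i$ are integers. Choose projective resolutions $Y_i\to Z_i$. We can spread them out over an integral scheme $S_1$, dominant and of finite type over $S$, so that the following hold.
\begin{itemize}
\item Each $Y_i\to S_1$ is smooth and projective with geometrically connected fibers, and has an $S_1$-morphism to the relative cotangent bundle of $\cX_{S_1}$.
\item Over an open subset $U\subset\cX_{S_1}$ meeting every fiber, each $Y_i$ is finite \'etale and embeds in the relative cotangent bundle. On $U$ we have $\chi=\prod_i\chi_i^{m_i}$, where $\chi_i$ is the polynomial whose roots are the sheets of $Y_i$.
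\item The direct image of $\Omega^1_{Y_i/S_1}$ on $S_1$ is free and commutes with base change.
\end{itemize}
The sections of $\Omega^1_{Y_i/S_1}$ are closed on the generic fiber by Hodge theory, and hence on every fiber. For a geometric point $s$ of $S_1$, the cycle of $\chi_s$ is the sum of the images of the $Y_{i,s}$ with coefficients $m_i$, and each $Y_{i,s}$ is a resolution of its image. So $s$ is good. Since the image of $S_1$ contains a nonempty open subset of $S$, the proof is complete.
\end{proof}

Now let $X_0$ be a smooth compact quotient of the unit ball in $\mathbb{C}^2$. Its canonical class is ample, it satisfies $c_1^2=3c_2$, and its cotangent bundle is slope semistable for the canonical polarization, because $X_0$ is K\"ahler--Einstein. Semistability is an open condition in families \cite[\S 2.3]{HuL}. After localizing $R$, we may therefore assume that $R$ is smooth over $\mathbb{Z}$ and that, for a fixed $r>0$, every reduction $X$ has the following properties:
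\begin{itemize}
\item $H=K_X^{\otimes r}$ is very ample, and $T_X\otimes H$ is globally generated;
\item $\Omega^1_X$ is slope semistable with respect to $K_X$.
\end{itemize}
Since $R$ is smooth over $\mathbb{Z}$, every reduction lifts to $W(k)$. Below, the implied constants depend only on $r$ and $K_X^2$.

\begin{lem}\label{generated}
For every reduction $X$ of sufficiently large characteristic, the bundle $\Fr^*\Omega^1_X\otimes H^{-1}$ is generated by its global sections at the generic point.
\end{lem}

\begin{proof}
We begin with the standard slope estimate for Frobenius pullbacks (cf.~\cite{SB}). Let $M\subset\Fr^*\Omega^1_X$ be a saturated line subsheaf. If the canonical connection preserves $M$, then $M$ descends to a subsheaf of $\Omega^1_X$, so $M\cdot K_X\leq pK_X^2/2$. If not, the connection induces a nonzero $\cO_X$-linear map $M\to(\Fr^*\Omega^1_X/M)\otimes\Omega^1_X$, and hence a nonzero map $M^{2}\otimes K_X^{-p}\to\Omega^1_X$. In both cases,
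\begin{equation}\label{slope}
M\cdot K_X\leq\Big(\frac p2+\frac14\Big)K_X^2.
\end{equation}
Restricting the bundles $M\otimes H^{-i}$ successively to a smooth curve in $|H|$, we get
\[
h^0(M)\leq\sum_{i\geq0}\max\{0,\,M\cdot H-iH^2+1\}\leq\frac{p^2}{8}K_X^2+O(p).
\]

By Serre duality, a nonzero $H^2(\Fr^*\Omega^1_X\otimes H^{-1})$ would give an injection of $K_X^{p-1}\otimes H^{-1}$ into $\Fr^*\Omega^1_X$. This contradicts \eqref{slope} for large $p$. Riemann--Roch now yields
\[
h^0(\Fr^*\Omega^1_X\otimes H^{-1})\geq\frac{p^2}{2}(c_1^2-2c_2)+O(p)=\frac{p^2}{6}K_X^2+O(p).
\]
So for large $p$, these sections cannot all lie in a line subsheaf $M\otimes H^{-1}$.
\end{proof}

\begin{thm}\label{ball}
Let $\cX$ be a model of a compact ball quotient as above. For every reduction $X$ of sufficiently large characteristic $p$ and every $n\geq p^2$, the image of $sd_{\dR}$ in $\sA^n_{X'}$ is strictly smaller than the image of $sd_{\Dol}$.
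\end{thm}

\begin{proof}
Since $X'$ is also a reduction, Corollary \ref{equal} shows that it suffices to find, on every reduction $X$ of large characteristic, a prime spectral cover of degree at most $p^2$ whose tautological form is not closed.

By Lemma \ref{generated}, there is a closed point $x$ at which $\Fr^*\Omega^1_X\otimes H^{-1}$ is generated by its global sections. Since $T_X\otimes H$ is globally generated, there is a homomorphism $A:\Omega^1_X\to\Fr^*\Omega^1_X$ which is invertible at $x$. Since $H$ is very ample, there is a section $s$ of $\Fr^*\Omega^1_X$ which vanishes at $x$ and has any prescribed differential there.

Let $W\subset T^*X$ be defined by the equation $\Fr^*\xi+A\xi=s$. In coordinates $x_1,x_2$ around $x$, with fiber coordinates $\xi_1,\xi_2$, this reads
\[
\xi_i^p+a_{i1}\xi_1+a_{i2}\xi_2=s_i,\qquad i=1,2.
\]
The monomials $\xi_1^i\xi_2^j$ with $0\leq i,j<p$ span $\cO_W$ over $\cO_X$, and the same holds in every chart. Thus $W$ is finite over $X$, of degree at most $p^2$.

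The point $w=(x,0)$ lies on $W$, and $W\to X$ is \'etale at $w$ because $A(x)$ is invertible. The reduced irreducible component $Z$ through $w$ is therefore a prime spectral cover of degree at most $p^2$. Differentiating the equations at $w$ gives $A(x)\,d\xi=ds$. Choose $s$ so that $d\xi_1=dx_2$ and $d\xi_2=0$ at $w$. Then the tautological form $\xi_1dx_1+\xi_2dx_2$ of $Z$ has differential $dx_2\wedge dx_1\neq0$ at $w$.
\end{proof}

\end{document}
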